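\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\IBr}{{\operatorname{IBr}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\PSL}{{\operatorname{PSL}}}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\eps=\epsilon
\let\vhi=\varphi
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Brauer trees and blocks of maximal defect}
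\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $\ell\ge37$ and every $a\ge2$ we exhibit a unipotent
$\ell$-block with cyclic defect groups of order $\ell^a$ that is not Morita
equivalent to any block of maximal defect of any finite group. This follows
from a restriction on the Brauer trees of groups with cyclic Sylow subgroups,
which we derive from Jordan decomposition and Harish-Chandra theory.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}   \label{sec:intro}

A question about an $\ell$-block of a finite group is often answered by passing
to an equivalent block of \emph{maximal defect}, that is, one whose defect
groups are Sylow $\ell$-subgroups of the ambient group. Up to Morita
equivalence this can always be done for blocks of $\ell$-solvable groups
\cite{Fo61}, for blocks with a normal defect group \cite{Ku85} and for nilpotent
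blocks \cite{Pu88}. A comparison of the same kind enters the proof of
Robinson's conjecture by Kessar and Malle \cite[Sec.~7]{KM}. There, most
isolated $2$-blocks of exceptional groups are matched with principal blocks of
smaller groups, whereas the non-principal unipotent blocks are examined
directly. One is thus led to ask whether every Morita equivalence class of
blocks has a member of maximal defect.

We show that the answer is negative for all but finitely many primes, and
already for unipotent blocks with cyclic defect groups. Blocks are taken over
an algebraically closed field of characteristic~$\ell$.

\begin{thmA}   \label{thm:main}
 Let $\ell\ge37$ be a prime and let $a\ge2$. There is a unipotent $\ell$-block
 of a finite symplectic or orthogonal group, with cyclic defect groups of
 order~$\ell^a$, which is not Morita equivalent to a block of maximal defect of
 any finite group.
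\end{thmA}

By Rickard's theorem \cite{Ri89} every block with cyclic defect groups is
derived equivalent to a block with normal defect group, and hence to one of
maximal defect. So the obstruction has to come from the shape of the Brauer
tree. Call the largest distance of a vertex from the exceptional vertex the
\emph{depth} of the tree, and call a non-exceptional vertex a \emph{short leaf}
if its only neighbour is the exceptional vertex.

\begin{thmA}   \label{thm:depth}
 Let $\ell$ be an odd prime, $G$ a finite group with cyclic Sylow
 $\ell$-subgroups, and $B$ an $\ell$-block of $G$ whose defect groups have
 order at least~$\ell^2$. If the Brauer tree of $B$ has a short leaf, then its
 depth is at most~$29$.
\end{thmA}

Without the assumption on the Sylow subgroups the depth is unbounded, and this
gives Theorem~\ref{thm:main}. Both results depend on the classification of
finite simple groups.

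The closest earlier work is Feit's study \cite{Fe84} of the trees that can occur
for finite groups. Our reduction to quasi-simple groups follows his. The
examples are read off from the trees found by Fong and Srinivasan \cite{FS90},
and the use of Harish-Chandra induced projective characters goes back to their
work. What we add is that a short leaf forces a cuspidal unipotent character of
positive defect, and that such characters only exist in groups of large rank.
For $\ell=2$ a related phenomenon is implicit in Macgregor's work on tame blocks
\cite{Ma22}, where a non-principal block of the Monster appears as a separate
case beside the principal blocks.

The scope of this note falls short of that of \cite{KM}. It settles one
structural question, it proves none of the open local-global conjectures, and
it makes no assertion about Morita classes for primes below~$37$.

Section~\ref{sec:cyclic} contains the reduction to quasi-simple groups. Groups
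of classical type are treated in Section~\ref{sec:classical}, and the two
theorems are deduced in Section~\ref{sec:proofs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On cyclic blocks and normal subgroups}   \label{sec:cyclic}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Notation and background results}   \label{subsec:not}
From now on $\ell$ is an odd prime. Let $B$ be an $\ell$-block of a finite
group $G$ with cyclic defect group $D$ of order at least $\ell^2$. We write
$e(B)=|\IBr(B)|$ for the number of edges of its Brauer tree and
$m(B)=(|D|-1)/e(B)$ for the number of exceptional characters. Let $\sigma$ be
the Galois automorphism which fixes the roots of unity of order prime to $\ell$
and raises those of $\ell$-power order to the power $1+\ell$. It has
$\ell$-power order on every cyclotomic field. We need the following parts of
the theory of Brauer and Dade, see \cite[Ch.~VII]{Fe82}.

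\begin{enumerate}[(T1)]
 \item The integer $e(B)$ divides both $\ell-1$ and $|N_G(D):C_G(D)|$. In
  particular $m(B)\ge\ell+1$.
 \item The projective indecomposable character $\Phi_\vhi$ attached to
  $\vhi\in\IBr(B)$ is the sum of all the irreducible characters lying at the two
  ends of the edge $\vhi$.
 \item If $e(B)>1$, then two distinct characters in $\Irr(B)$ agree on the
  $\ell$-regular elements if and only if both are exceptional.
 \item The automorphism $\sigma$ fixes the non-exceptional characters, and it
  moves the exceptional characters labelled by faithful characters of $D$.
\end{enumerate}

Let $(c_{\vhi\psi})$ be the Cartan matrix of $B$. We say that $\vhi$ and $\psi$
are \emph{linked} if $c_{\vhi\psi}\ne0$, which by (T2) means that the two edges
have a vertex in common. Let $\cX(B)$ be the set of edges at the exceptional
vertex. Then $c_{\vhi\vhi}=m(B)+1>2$ for $\vhi\in\cX(B)$, and $c_{\vhi\vhi}=2$
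otherwise. With respect to the graph defined by linkage we have:
\begin{itemize}
 \item the depth of $B$ exceeds by~$1$ the largest distance from an element of
  $\IBr(B)$ to the set $\cX(B)$;
 \item $B$ has a short leaf if and only if some $\vhi\in\cX(B)$ is linked only to
  elements of $\cX(B)$.
\end{itemize}
Thus both properties depend only on the Cartan matrix. Note also that a block
of depth $n\ge2$ with a short leaf satisfies $e(B)\ge n+1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Reduction to quasi-simple groups}
The next statement is a weak form of a result in \cite{Fe84}. We include a
direct proof.

\begin{lem}   \label{lem:index}
 Let $N\unlhd G$ have index prime to $\ell$. Let $B$ be a block of $G$ with
 cyclic defect groups of order at least $\ell^2$, and let $b$ be a block of $N$
 covered by $B$. Then $B$ and $b$ have the same depth, and $B$ has a short leaf
 if and only if $b$ has one.
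\end{lem}

\begin{proof}
The two blocks have a defect group in common. Every element of $\IBr(B)$ lies
over an element of $\IBr(b)$, and every element of $\IBr(b)$ lies under an
element of $\IBr(B)$. Let $\vhi\in\IBr(B)$ lie over $\vhi'\in\IBr(b)$, and write
$\vhi|_N=c\sum_i\vhi_i'$, where the $\vhi_i'$ are the distinct $G$-conjugates
of $\vhi'$. Since $|G:N|$ is prime to~$\ell$, we have
$\Phi_\vhi|_N=c\sum_i\Phi_{\vhi_i'}$ (see \cite[Cor.~8.8]{Na98}). On
$\ell$-regular elements this reads
$$\sum_{\psi\in\IBr(B)}c_{\vhi\psi}\,\psi|_N
  =c\sum_i\sum_{\psi'\in\IBr(N)}c_{\vhi_i'\psi'}\,\psi'.\leqno{(*)}$$
Hence every character linked to $\vhi'$ lies under a character linked to
$\vhi$. After conjugating in $G$ we also see that every character linked to
$\vhi$ lies over a character linked to~$\vhi'$.
\par
We claim that $\vhi\in\cX(B)$ if and only if $\vhi'\in\cX(b)$. Suppose first
that $\vhi'\notin\cX(b)$. Then $c_{\vhi'\vhi'}=2$, and all other Cartan
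invariants involving $\vhi'$ are at most~$1$. Comparing the multiplicities of
$\vhi'$ on the two sides of $(*)$ gives
$$c_{\vhi\vhi}\le\sum_i c_{\vhi_i'\vhi'}\le e(b)+1\le\ell<m(B)+1,$$
so $\vhi\notin\cX(B)$.
\par
Now suppose that $\vhi'\in\cX(b)$. By (T2) and (T4), $\Phi_{\vhi'}$ has an
irreducible constituent $\theta$ moved by $\sigma$. Let $\chi$ be an irreducible
constituent of $\Phi_\vhi$ lying over $\theta$. If $\sigma$ fixed $\chi$, it
would permute the $G$-conjugates of $\theta$. Their number is prime to $\ell$,
so $\sigma$ would fix one of them, and then it would fix $\theta$. Thus $\chi$
is moved by $\sigma$, so it is exceptional and $\vhi\in\cX(B)$. This proves the
claim.
\par
It follows that the distance from $\vhi$ to $\cX(B)$ equals the distance from
$\vhi'$ to $\cX(b)$. Moreover, $\vhi$ is linked only to elements of $\cX(B)$
precisely when $\vhi'$ is linked only to elements of $\cX(b)$. The assertion is
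now clear from Section~\ref{subsec:not}.
\end{proof}

\begin{prop}   \label{prop:red}
 If Theorem~$\ref{thm:depth}$ fails for the prime $\ell$, then it fails for a
 quasi-simple group whose centre has order prime to $\ell$.
\end{prop}

\begin{proof}
Choose a counter-example $(G,B)$ with $|G:O_{\ell'}(Z(G))|$ minimal, and put
$K=O_{\ell'}(G)$. Let $\theta\in\Irr(K)$ be covered by $B$. By Fong's reductions
(see \cite{Fo61} and \cite[Sec.~6.8]{Li18}), $B$ is Morita equivalent to a block,
with isomorphic defect groups, of a central extension of $G_\theta/K$ by an
$\ell'$-group. That group again has cyclic Sylow $\ell$-subgroups, so minimality
yields $K\le Z(G)$.
\par
Let $P$ be a Sylow $\ell$-subgroup of $G$. For $1\ne Q\le P$, an
$\ell'$-automorphism of $P$ that is trivial on $Q$ is trivial. So $C_G(Q)$ has a
normal $\ell$-complement by Burnside's transfer theorem. If $O_\ell(G)\ne1$, then
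$C_G(O_\ell(G))$ is a normal subgroup of index prime to $\ell$ whose blocks have
a single irreducible Brauer character. By Lemma~\ref{lem:index}, $B$ would then
have depth~$1$. Hence $O_\ell(G)=1$, and the Fitting subgroup of $G$ is the
central $\ell'$-group $K$.
\par
Consequently $G$ has a component, and every component has order divisible
by~$\ell$. As $P$ is cyclic there is exactly one, say $L$, and $Z(L)\le K$. Put
$Q=P\cap L$ and $C=C_G(Q)$. Since $L$ is perfect, Burnside's theorem provides an
$\ell'$-element $x\in N_L(Q)$ acting non-trivially on $Q$. It induces a
non-trivial $\ell'$-automorphism of the cyclic group $C/O_{\ell'}(C)\cong P$.
Therefore $C=[C,x]\,O_{\ell'}(C)$ with $[C,x]\le L$, and so $P\le L$. By
Lemma~\ref{lem:index}, any block of $L$ covered by $B$ is a counter-example.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups of classical type}   \label{sec:classical}

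Our notation for finite reductive groups is that of \cite{GM20}. In this section
$\ell\ge37$, and all algebraic groups are defined in characteristic different
from~$\ell$. A group of type $D_4$ on which $F$ induces triality is not
considered to be of classical type.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Defects of cuspidal unipotent characters}   \label{subsec:cusp}
We start with an observation that will be used several times. Let $u$ be a
semisimple element of a connected reductive group with Weyl group $W$. All powers
of $u$ lie in one maximal torus, so two of them are conjugate only if they are
conjugate under $W$. Thus:
\begin{itemize}
 \item[(W)] the group of automorphisms of $\langle u\rangle$ induced by
  conjugation is a section of $W$. If it is cyclic, its order is at most the
  largest order of an element of $W$.
\end{itemize}

Let $\bK$ be simple of classical type, with a Frobenius map $F$ defining an
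$\FF_r$-structure. Recall the following description of the cuspidal unipotent
characters $\la$ of $\bK^F$, together with the hook formulas for their degrees
(see \cite[Sec.~4.3, 4.4]{GM20} and \cite{Ol86}).
\begin{itemize}
 \item There are none in type $A_{n-1}$, $n\ge2$.
 \item In type $\tw2A_{n-1}$ the label of $\la$ is a partition
  $(t,t-1,\ldots,1)$ with $n=t(t+1)/2$. Its hook lengths $h$ are odd and at most
  $2t-1$. Up to a power of $r$, the quotient $|\bK^F|/\la(1)$ divides
  $\prod_h(r^h+1)$.
 \item In types $B_n$, $C_n$, $D_n$ and $\tw2D_n$ the label of $\la$ is a symbol
  $(\{0,1,\ldots,\delta-1\},\emptyset)$ with $n=\lfloor\delta^2/4\rfloor$. It has
  no hooks, and its cohook lengths $h$ are at most $\delta-1$. Up to powers of $2$
  and of $r$, the quotient $|\bK^F|/\la(1)$ equals $\prod_h(r^h+1)$.
\end{itemize}

\begin{lem}   \label{lem:cusp}
 Assume that $\bK^F$ has a cyclic Sylow $\ell$-subgroup $P$, and that the group
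 $A$ of automorphisms of $P$ induced by $N_\bK(P)$ contains an $\ell'$-subgroup
 of order at least~$31$. Then:
 \begin{enumerate}[\rm(a)]
  \item $\ell$ does not divide $r^2-1$.
  \item Exactly one cyclotomic factor of the order polynomial of $(\bK,F)$,
   counted with multiplicity, takes a value divisible by $\ell$ at $r$.
  \item Every cuspidal unipotent character of a $1$-split Levi subgroup of $\bK$
   has $\ell$-defect zero.
 \end{enumerate}
\end{lem}

\begin{proof}
Let $j$ be the order of $r$ modulo $\ell$. If $\Phi_j^2$ divided the order
polynomial, then the group of fixed points of a Sylow $\Phi_j$-torus would contain
a non-cyclic $\ell$-subgroup \cite{BM92}. So $\Phi_j$ occurs only once. In rank
at least~$3$ both $\Phi_1^2$ and $\Phi_2^2$ divide the order polynomial, while
rank at most~$2$ is excluded by~(W). This proves~(a).
\par
Put $\eps=-1$ in type $\tw2A_{n-1}$ and $\eps=1$ otherwise, and let $f$ be the
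order of $\eps r$ modulo~$\ell$. Up to a power of $r$, the order of $\bK^F$ is
one of
$$\prod_{i=2}^n\big|(\eps r)^i-1\big|,\qquad \prod_{i=1}^n(r^{2i}-1),\qquad
  (r^n\pm1)\prod_{i=1}^{n-1}(r^{2i}-1).$$
Each factor divisible by $\ell$ contributes $\Phi_j$, so there is exactly one
such factor. It has the same $\ell$-part as $(\eps r)^f-1$, and (b) follows. We
also obtain
$$n<2f\ \text{ in types $A_{n-1},\tw2A_{n-1}$},\qquad
  n\le 2d\ \text{ in the other types if $f=2d$ is even}.\leqno{(**)}$$
\par
By (a) we may replace $\bK$ by the isogenous group acting on the natural module
when computing with $P$. A generator of $P$ lies in a torus of order
$|(\eps r)^f-1|$, or of order $r^{f/2}+1$. Its eigenvalues different from~$1$ are
among the $\zeta^{\pm(\eps r)^i}$, $0\le i<f$, where $\zeta$ is a root of unity of
order $|P|$. The group $A$ permutes these eigenvalues freely. Hence
$31\le|A|\le2f$, that is, $f\ge16$.
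\par
Now let $\la$ be a cuspidal unipotent character of $\bL^F$, with $\bL\le\bK$ a
$1$-split Levi subgroup, and suppose that $\la$ has positive $\ell$-defect. The
order of $Z^\circ(\bL)^F$ divides a power of $r^2-1$, so it is prime to $\ell$.
Since groups of untwisted type $A$ have no cuspidal unipotent characters,
$[\bL,\bL]$ is simple of the same series as $\bK$, and $\la$ has positive defect
on $[\bL,\bL]^F$.
\par
In type $\tw2A_{n-1}$, the prime $\ell$ divides $r^h+1$ for some odd
$h\le2t-1$. Then $f$ divides $h$, so $t\ge(f+1)/2$. As $f\ge16$ we get
$$n\ge t(t+1)/2\ge(f+1)(f+3)/8>2f,$$
which contradicts $(**)$. In the other types $\ell$ divides $r^h+1$ for some
$h\le\delta-1$. Then $f=2d$ is even and $d$ divides $h$, so $\delta\ge d+1$. As
$d\ge8$ we get
$$n\ge\lfloor(d+1)^2/4\rfloor>2d,$$
again contradicting $(**)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Blocks of groups with connected centre}
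Let $\bG$ be connected reductive with connected centre, such that $[\bG,\bG]$ is
simple and simply connected of classical type. Let $F$ be a Frobenius map on $\bG$
with respect to an $\FF_q$-structure, and let $(\bG^*,F)$ be dual to $(\bG,F)$.
Then $\bG^*$ and its Levi subgroups have connected centre, and centralisers of
semisimple elements of $\bG^*$ are connected.

\begin{prop}   \label{prop:classical}
 Assume that $\ell$ does not divide $|Z(\bG)^F|$ and that $\bG^F$ has cyclic
 Sylow $\ell$-subgroups. Let $B$ be an $\ell$-block of $\bG^F$ with defect groups
 of order at least $\ell^2$ and with $e(B)\ge31$. Then $B$ has no short leaf.
\end{prop}

\begin{proof}
By \cite{BM89} there is a semisimple $\ell'$-element $s\in\bG^{*F}$ with
$\Irr(B)\subseteq\cE_\ell(\bG^F,s)$. Put $\bC=C_{\bG^*}(s)$. By (T1),
Lemma~\ref{lem:cusp} applies to $[\bG,\bG]$. Let $j$ be the order of $q$ modulo
$\ell$. Part~(b) of that lemma shows that a Sylow $\Phi_j$-torus $\bS$ of $\bG^*$
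contains a Sylow $\ell$-subgroup $P$ of $\bG^{*F}$, and that $P$ is cyclic. We
have $|P|=|\bG^F|_\ell\ge\ell^2$.
\smallskip

\emph{Step 1: All $1\ne t\in P$ have centraliser $\bM^*:=C_{\bG^*}(\bS)$.}
Since $\ell$ is good for $\bG$, the group $C_{\bG^*}(t)$ is a Levi subgroup
\cite[Prop.~13.16]{CE04}. Its centre is a torus containing $t$, so it contains a
Sylow $\Phi_j$-torus of $\bG^*$. Being central, this is the only Sylow
$\Phi_j$-torus of $C_{\bG^*}(t)$, and thus it equals $\bS$. Hence
$C_{\bG^*}(t)\le\bM^*$, and the reverse inclusion holds as $t\in\bS$.
\smallskip

\emph{Step 2: The non-exceptional characters of $B$ lie in $\cE(\bG^F,s)$, and
some exceptional character does not.}
By \cite[Thm~5.1]{GH91} the restrictions to $\ell$-regular elements of the
characters in $\cE(\bG^F,s)$ are linearly independent. So by (T3) at most one of
the $m(B)>1$ exceptional characters lies in $\cE(\bG^F,s)$.
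\par
Conversely, let $\psi\in\Irr(B)\cap\cE(\bG^F,st)$ for an $\ell$-element
$1\ne t\in\bC^F$. After conjugation we may assume that $t\in P$. Then
$s\in\bM^*$ by Step~1, so $P\le\bC^F$. Let $\bM\le\bG$ be dual to $\bM^*$. For
$u\in P$ let $\hat u$ be the corresponding linear character of $\bM^F$, which has
$\ell$-power order. By \cite[Prop.~8.26, Thm~8.27]{CE04} there are
$\mu\in\cE(\bM^F,s)$ and a sign $\eta$ such that
$$\psi_u:=\eta\,R_\bM^\bG(\hat u\mu)\in\cE(\bG^F,su)\qquad
  \text{for all $1\ne u\in P$},$$
and $\psi_t=\psi$. All the $\psi_u$ agree on $\ell$-regular elements
\cite[Prop.~9.6]{CE04}, so they lie in $B$. If $u$ and $t$ have different orders
then $\psi_u\ne\psi$. By (T3), all the $\psi_u$ are exceptional.
\smallskip

\emph{Step 3: The group $A:=N_{\bC^F}(P)/C_{\bC^F}(P)$ has order at least $31$.}
By Step~2 there is a family $(\psi_u)$ as above. If $\psi_u=\psi_v$, then $su$ and
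$sv$ are conjugate in $\bG^{*F}$. So $u$ and $v$ are conjugate in $\bC^F$, and
hence in $N_{\bC^F}(P)$, because $P$ is an abelian Sylow subgroup. Therefore
$$\frac{|P|-1}{|A|}\le m(B)\le\frac{|P|-1}{e(B)},$$
which gives $|A|\ge e(B)\ge31$. Note that $A$ is an $\ell'$-group.
\smallskip

\emph{Step 4: Conclusion.}
Suppose that $\chi\in\Irr(B)$ is a short leaf. Then $\chi\in\cE(\bG^F,s)$ by
Step~2. Let $(\bL,\la)$ be a cuspidal pair such that $\chi$ is a constituent of
the Harish-Chandra induced character $R_\bL^\bG(\la)$. We may choose the dual Levi
subgroup $\bL^*$ so that $s\in\bL^*$ and $\la\in\cE(\bL^F,s)$. We claim that $\la$
has $\ell$-defect zero.
\par
The group $C_{\bL^*}(s)$ is a $1$-split Levi subgroup of $\bC$. The Jordan
correspondent $\la_s$ of $\la$ is a cuspidal unipotent character of
$C_{\bL^*}(s)^F$ \cite[Thm~3.2.22]{GM20}, and by the degree formula it has the
same $\ell$-defect as $\la$. Let $\bC_1,\ldots,\bC_k$ be the minimal $F$-stable
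products of simple components of $\bC$, so that
$$|\bC^F|=|Z^\circ(\bC)^F|\prod_i|\bC_i^F|.$$
Since $\Phi_j$ occurs only once in the order polynomial, exactly one of these
factors is divisible by $\ell$. As $A\ne1$, the group $P$ is not central in $\bC$,
so we may assume that $P\le\bC_1^F$.
\par
Write $\bC_1^F\cong\bK^{F^c}$, where $\bK$ is one of the $c$ simple components of
$\bC_1$. The root system of $\bK$ is classical, and type $D_4$ is excluded by
Step~3 and~(W). Thus Lemma~\ref{lem:cusp}(c) applies to $(\bK,F^c)$. It shows that
$\la_s$ has defect zero on $(C_{\bL^*}(s)\cap\bC_1)^F$. The remaining factors of
$|C_{\bL^*}(s)^F|$ are prime to $\ell$, so the claim follows.
\par
Hence $R_\bL^\bG(\la)$ is the character of a projective module, and all of its
constituents lie in $\cE(\bG^F,s)$. It contains $\chi$, so it contains $\Phi_\vhi$
for the unique edge $\vhi$ at $\chi$. By (T2) it then contains every exceptional
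character of $B$. This contradicts Step~2.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}   \label{sec:proofs}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The bound on the depth}

\begin{proof}[Proof of Theorem~$\ref{thm:depth}$]
Suppose that $(G,B)$ is a counter-example. By Proposition~\ref{prop:red} we may
assume that $G$ is quasi-simple with centre of order prime to $\ell$. Any block of
depth at least~$30$ with a short leaf has at least $31$ edges, so $\ell\ge37$
by~(T1). Put $S=G/Z(G)$. Its Sylow $\ell$-subgroups are cyclic of order at
least~$\ell^2$.
\par
An alternating group of order divisible by $\ell^2$ has non-cyclic Sylow
$\ell$-subgroups. No sporadic group has order divisible by the square of a prime
larger than~$13$, and neither does the Tits group. Among the simple groups of Lie
type in characteristic $\ell$, only $\PSL_2(\ell)$ has cyclic Sylow
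$\ell$-subgroups, and these have order $\ell$. The simple groups of Lie type with
an exceptional Schur multiplier have no prime divisor larger than~$19$.
\par
Thus $G=\bH^F/Z$, where $\bH$ is simple and simply connected in characteristic
different from~$\ell$, $F$ is a Steinberg map and $Z\le Z(\bH^F)$. If $\ell$
divided $|Z|$, then $\bH$ would be of type $A_{n-1}$ with $\ell\mid n$ and
$\ell\mid q^2-1$, and $S$ would have non-cyclic Sylow $\ell$-subgroups. So $Z$ is
an $\ell'$-group, and by inflation we may assume that $G=\bH^F$.
\par
In the Weyl groups of types $B_2$, $G_2$, $D_4$, $F_4$, $E_6$, $E_7$ and $E_8$
every element has order at most~$30$. By (T1) and (W), these types are excluded.
So $\bH$ is of classical type and $F$ is a Frobenius map, with respect to an
$\FF_q$-structure say. By Lemma~\ref{lem:cusp}(a), $\ell$ does not divide $q^2-1$.
\par
Let $\bT$ be a maximally split maximal torus of $\bH$, and let $\bG$ be the central
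product of $\bH$ with a copy of $\bT$, amalgamating $Z(\bH)$. Then
$Z(\bG)\cong\bT$ is connected. The index $|\bG^F:\bH^F|=|\bT^F|$ divides a power of
$q^2-1$, so it is prime to $\ell$. By Lemma~\ref{lem:index}, a block of $\bG^F$
covering $B$ has a short leaf and depth at least~$30$, hence at least $31$ edges.
This contradicts Proposition~\ref{prop:classical}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The examples}
We use the following case of the main result of Fong and Srinivasan \cite{FS90}.
Let $q$ be an odd prime power of even order $2d$ modulo~$\ell$. Let $(X,Y)$ be a
non-degenerate symbol of rank $n-d$ without $d$-cohooks. Consider the symbols
obtained from it by adding one $d$-cohook, that is, by removing an entry $x$ from
one row and inserting $x+d$ into the other. They label the non-exceptional
characters of a unipotent $\ell$-block of $\Sp_{2n}(q)$ if $|X|-|Y|$ is odd, and
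of one of the groups $\SO_{2n}^\pm(q)$ if it is even. The defect groups of this
block are cyclic of order $(q^d+1)_\ell$, and its Brauer tree is a line. The
symbols for which $x$ is taken from $X$ lie on one side of the exceptional vertex,
and those for which $x$ is taken from $Y$ lie on the other side.

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Put $d=(\ell-1)/2$. By Dirichlet's theorem there is an odd prime $q$ of order $2d$
modulo $\ell$ with $(q^d+1)_\ell=\ell^a$. Fix an integer $N\ge d$ and consider the
symbol with rows
$$X=\{0,1,\ldots,N+d-2\},\qquad Y=\{0,1,\ldots,N-1\}.$$
It has defect $d-1$ and rank $\lfloor(d-1)^2/4\rfloor$, and it has no $d$-cohook.
Let $B$ be the block attached to it as above, where
$n=\lfloor(d+1)^2/4\rfloor$.
\par
An entry $x\in X$ satisfies $x+d\notin Y$ if and only if $N-d\le x\le N+d-2$,
which gives $2d-1$ possibilities. An entry $y\in Y$ satisfies $y+d\notin X$ only
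for $y=N-1$. So one side of the exceptional vertex carries $2d-1=\ell-2$ vertices
and the other side carries a single one. Hence $B$ has a short leaf, and its depth
is $\ell-2\ge35$.
\par
Suppose that $B$ is Morita equivalent to a block $B'$ of maximal defect of a
finite group~$G'$. Then $B'$ has finite representation type, so its defect groups
are cyclic. Thus $G'$ has cyclic Sylow $\ell$-subgroups. The two blocks have the
same Cartan matrix. Its largest elementary divisor is the order of a defect group,
so the defect groups of $B'$ have order $\ell^a\ge\ell^2$. By
Section~\ref{subsec:not}, $B'$ has a short leaf and depth $\ell-2$, which
contradicts Theorem~\ref{thm:depth}.
\end{proof}

\begin{rem}
The short leaf of $B$ is the cuspidal unipotent character, whose symbol has
defect $d+1$. The rank of the ambient group therefore grows quadratically with
$d$, whereas a cyclic Sylow $\ell$-subgroup only allows rank at most $2d$. This
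is the source of both theorems. We have not tried to optimise the constants $29$
and $37$, which come from the element orders in the Weyl group of type $E_8$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
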